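\documentclass[oneside,final,11pt]{amsart}

\usepackage{amssymb}

\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\KK}{\mathbf K}
\newcommand{\bS}{\mathbf S}
\newcommand{\bT}{\mathbf T}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\id}{\mathrm{id}}

\title[On the classification of spaces with the CSCP]{On the classification of operator spaces with the complete separable complementation property}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\theoremstyle{plain}\newtheorem{teo}{Theorem}[section]
\theoremstyle{plain}\newtheorem{prop}[teo]{Proposition}
\theoremstyle{plain}\newtheorem{lem}[teo]{Lemma}
\theoremstyle{plain}\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}\newtheorem{defin}[teo]{Definition}
\theoremstyle{remark}\newtheorem{rem}[teo]{Remark}

\begin{abstract}
We consider Rosenthal's problem of classifying the operator spaces that satisfy the noncommutative version of
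Sobczyk's theorem. For Banach spaces, Zippin's theorem leaves $c_0$ as the only infinite-dimensional example.
We attach an operator space with this property to each countably generated ideal of subsets of $\N$, in such a way that
complete embeddability corresponds to inclusion of ideals and complete isomorphism to equality. All these spaces have the
same underlying Banach space. It follows that there are continuum many mutually incomparable examples, and that they
admit no Borel classification by the orbits of a Polish group.
\end{abstract}

\maketitle

\begin{section}{Introduction}

This article deals with the converse of the noncommutative Sobczyk theorem. Following Rosenthal \cite{Rosenthal},
a separable locally reflexive operator space $X$ is said to have the {\em complete separable complementation property\/}
(CSCP) if each completely isomorphic copy of $X$ is the range of a completely bounded projection on each separable locally
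reflexive operator space containing it. Our main result (Theorem~\ref{thm:main}) settles the classification problem for
these spaces in the negative. It shows that the inclusion order on countably generated ideals of subsets of $\N$ is
reproduced by complete embeddability among spaces with the CSCP, even if one considers only operator space structures on the
Banach space $\KK_0=\big(\bigoplus_nM_n\big)_{c_0}$.

Recall that $c_0$ is complemented in each of its separable superspaces \cite{Sobczyk} and that, up to isomorphism, no other
separable infinite-dimensional Banach space has this property \cite{Zippin}. The natural noncommutative analogues of $c_0$ are
$\KK_0$ and the algebra $\KK$ of compact operators on $\ell_2$. For them, some restriction on the superspace is unavoidable.
Kirchberg \cite{Kirchberg} found a separable $C^*$-algebra in which $\KK$ is not completely complemented, and Zhao and Dong
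\cite{ZhaoDong} have recently shown that even a bounded projection may fail to exist. Local reflexivity is a suitable restriction:
Rosenthal \cite[Theorem~3.1]{Rosenthal} proved that $c_0$-sums of uniformly injective separable operator spaces, such as $\KK_0$,
have the CSCP, and Oikhberg and Rosenthal \cite{OR} proved that $\KK$ has it as well (see also \cite{AR}).

The problem of finding the counterpart of Zippin's theorem for the CSCP was raised in \cite{Rosenthal}.
The introduction and Section~4 of that article assemble a long, but finite, list of examples, built from $\KK$, from
row and column spaces and from $c_0$-sums of rectangular matrix spaces. As far as we know, the literature contains no proof that there are
infinitely many. We obtain continuum many, none of which embeds into another (Corollary~\ref{thm:continuum}).
We also show that complete isomorphism between spaces with the CSCP is at least as complex as any $K_\sigma$ equivalence
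relation (Corollary~\ref{thm:borel}). This excludes a Borel classification by real numbers, by countable structures or, more generally,
by the orbits of a Polish group. The closest result of this kind is due to Oikhberg and Rosendal \cite{ORosendal}, and concerns the
subspaces of certain Hilbertian operator spaces, with no extension property required.

Two related problems from \cite{Rosenthal} are not solved here. Our spaces contain $\KK_0$ as a completely complemented subspace, so they
say nothing about the spaces that are completely complemented in {\em all\/} separable superspaces. Apart from the one attached to the
ideal of finite sets, they do not embed into $\KK$ (Remark~\ref{thm:notK}), so they say nothing about the completely complemented
subspaces of $\KK$ either.

\vspace{5pt}

Theorem~\ref{thm:main} rests on Theorem~\ref{thm:key}, which provides a space $X_S$ for each $S\subset\N$ and shows that $S$ can
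be recovered from $X_S$ up to a finite set. The elements of $X_S$ are H\"older sections of a continuous chain of UHF algebras, connected by
completely positive maps that are compact in the operator norm. Compactness yields the CSCP. On the other hand, these maps are far from small in the
completely bounded norm, and the sizes of the matrices at which this becomes visible encode $S$.

The idea of obtaining compact approximations of the identity by translation along a continuous chain of compact maps is due to
Willis \cite{Willis}, and Proposition~\ref{thm:holder} is a variant of Ciesielski's theorem \cite{Ciesielski} that little H\"older spaces are
isomorphic to $c_0$. The connecting maps come from the randomization results of Hayden, Leung, Shor and Winter \cite{HLSW} and of Fawzi, Hayden and
Sen \cite{FHS}.

\vspace{5pt}

Section~\ref{sec:cscp} contains a sufficient condition for the CSCP (Proposition~\ref{thm:criterion}), which is verified for spaces
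of H\"older sections in Subsection~\ref{sub:holder}. In Section~\ref{sec:main} we state the main result and derive it from Theorem~\ref{thm:key}.
The proof of the latter occupies Subsection~\ref{sub:construction}.

\end{section}

\begin{section}{The complete separable complementation property}\label{sec:cscp}

Operator spaces are complex and complete, $\otimes$ denotes the minimal tensor product and $\N=\{1,2,\ldots\}$. We say that $X$ {\em embeds\/} into $Y$ if $X$ is
completely isomorphic to a subspace of $Y$. For a linear map $u$, the symbol $\Vert u\Vert$ always denotes the ordinary operator norm.
We will use the following standard facts (see \cite{ER}), the second of which relies on Smith's lemma:
\begin{equation}\label{eq:smith}
\Vert\id_{M_d}\otimes u\Vert\le d\Vert u\Vert;\qquad\Vert u\Vert_\cb\le d\Vert u\Vert\quad\text{if $u$ takes values in $M_d$}.
\end{equation}

An operator space $Z$ is {\em locally reflexive\/} if there is $\lambda\ge1$ such that each linear map $\sigma:F\to Z^{**}$, with $F$ a
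finite-dimensional operator space, is the pointwise weak* limit of a net of maps $\sigma_i:F\to Z$ with $\Vert\sigma_i\Vert_\cb\le\lambda\Vert\sigma\Vert_\cb$.
This property passes to subspaces and is preserved by complete isomorphisms. If $A$ is an AF algebra, then $A$ is locally reflexive
and $A^{**}$ is injective (\cite{EH, ER}).

We also recall Pe\l czy\'nski's decomposition method, which works in the same way for Banach spaces and for operator spaces: if $X\cong c_0(X)$
and each of $X$, $Y$ is isomorphic to a complemented subspace of the other, then $X\cong X\oplus Y\cong Y$.

\begin{defin}
A bounded operator $u$ defined on a unital AF algebra $A$ is {\em almost local\/} if, for each $\varepsilon>0$, there is a conditional expectation $E$
of $A$ onto a finite-dimensional $C^*$-subalgebra such that $\Vert u-uE\Vert\le\varepsilon$. A {\em presentation\/} of an operator space $X$
consists of a sequence $(A_n)_{n\ge1}$ of separable unital AF algebras and of completely bounded maps
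\[J:X\longrightarrow\Big(\bigoplus_nA_n\Big)_{c_0},\qquad Q:\Big(\bigoplus_nA_n\Big)_{c_0}\longrightarrow X,\]
such that $QJ=\id_X$ and each restriction $Q_n=Q\vert_{A_n}$ is almost local. The coordinates of $J$ are denoted by $J_n$.
\end{defin}

Almost local operators are compact. Note also that presentations of countably many spaces, with uniform bounds on $\Vert J\Vert_\cb$ and $\Vert Q\Vert_\cb$,
combine into a presentation of their $c_0$-sum. The proof of item (a) below adapts Rosenthal's proof that $\KK_0$ has the CSCP
(\cite[Theorem~3.1 and Sublemma~3.11]{Rosenthal}).

\begin{prop}\label{thm:criterion}
Let $X$ be an operator space that has a presentation. Then:
\begin{itemize}
\item[(a)] $X$ has the CSCP;
\item[(b)] as a Banach space, $X$ is isomorphic to a complemented subspace of $\KK_0$.
\end{itemize}
\end{prop}
\begin{proof}
Set $A=\big(\bigoplus_nA_n\big)_{c_0}$. Since $X$ embeds into $A$, it is separable and locally reflexive. Each complete isomorph of $X$
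has a presentation as well. So, for (a), it suffices to find a completely bounded projection onto $X$ from a given separable locally reflexive space $Z\supset X$.
Let $\pi:Z\to Z/X$ be the quotient map.

We first lift the finite-dimensional subspaces of $Z/X$. By the injectivity of $A^{**}$, the map $J^{**}$ extends from $X^{**}$ to a completely
bounded map $Z^{**}\to A^{**}$. Composing with $Q^{**}$, we get a completely bounded projection of $Z^{**}$ onto $X^{**}$. The complementary projection
induces a completely bounded right inverse $\sigma:(Z/X)^{**}\to Z^{**}$ of $\pi^{**}$. Let $F\subset Z/X$ be finite-dimensional. Local reflexivity
gives maps $\sigma_i:F\to Z$, with $\Vert\sigma_i\Vert_\cb\le\lambda\Vert\sigma\Vert_\cb$, such that $\pi\sigma_i$ tends pointwise weakly to the inclusion
of $F$. Passing to convex combinations, we may assume that the convergence is in norm. A small perturbation on a basis of $F$ then produces
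$\sigma_F:F\to Z$ such that $\pi\sigma_F$ is the inclusion and $\Vert\sigma_F\Vert_\cb\le C$, where $C=\lambda\Vert\sigma\Vert_\cb+1$.

Let $G_1\subset G_2\subset\cdots$ be finite-dimensional subspaces of $Z$ with dense union and write $\sigma_m=\sigma_{\pi[G_m]}$. For $z\in G_m$
we have $z-\sigma_m\pi z\in X$. Since $J$ takes values in a $c_0$-sum, there are integers $\nu_1<\nu_2<\cdots$ such that:
\[\Vert J_n(z-\sigma_m\pi z)\Vert\le\frac1m\Vert z\Vert,\qquad z\in G_m,\ n\ge\nu_m.\]
Let $m(n)$ be the largest $m$ with $\nu_m\le n$ (and $m(n)=1$ if $n<\nu_1$). Using the injectivity of $A_n^{**}$, extend $J_n$ to $V_n:Z\to A_n^{**}$
and then extend $V_n\sigma_{m(n)}$ to $W_n:Z/X\to A_n^{**}$, without increasing the completely bounded norms. The maps $J'_n=V_n-W_n\pi$ extend the $J_n$
and satisfy $\Vert J'_n\Vert_\cb\le(1+C)\Vert J\Vert_\cb$. Moreover:
\[J'_nz=J_n(z-\sigma_{m(n)}\pi z),\qquad z\in G_{m(n)}.\]
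Hence $\Vert J'_nz\Vert\to0$ for $z\in\bigcup_mG_m$, and therefore for all $z\in Z$. Thus $J'=(J'_n)_n$ is a completely bounded extension of $J$ with values in
$\big(\bigoplus_nA_n^{**}\big)_{c_0}\subset A^{**}$. As each $Q_n$ is compact, $Q^{**}$ maps this $c_0$-sum into $X$, and $Q^{**}J'$ is the desired projection.

To prove (b), choose conditional expectations $E_n$ onto finite-dimensional subalgebras of $A_n$ with $\Vert J\Vert\sum_n\Vert Q_n-Q_nE_n\Vert\le\frac12$, and let
$E=\bigoplus_nE_n$. Then $\Vert\id_X-QEJ\Vert\le\frac12$, so $QEJ$ is invertible. It follows that $X$ is isomorphic to a complemented subspace of
a $c_0$-sum of finite-dimensional $C^*$-algebras, and such a sum is isometric to a complemented subspace of $\KK_0$.
\end{proof}

\subsection{The CSCP for spaces of H\"older sections}\label{sub:holder}
By an {\em evolution system\/} we mean a family $(B_t)_{t\in[0,1]}$ of separable unital AF algebras, together with unital completely positive
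maps $U_{t,s}:B_s\to B_t$, for $s\le t$, such that:
\[U_{t,t}=\id,\qquad U_{t,s}U_{s,r}=U_{t,r}.\]
No continuity or measurability in $t$ is assumed. Let $B$ be the $\ell_\infty$-sum of the $B_t$, with norm $\Vert\cdot\Vert_\infty$.
Linear maps are applied entrywise to matrices. For $x=(x_t)_t\in M_d(B)$ and $\delta>0$, set:
\[\omega(x,\delta)=\sup\big\{\Vert x_t-U_{t,s}x_s\Vert:0\le s\le t\le1,\ t-s\le\delta\big\}.\]
The space of {\em H\"older sections\/} of the system is:
\[X=\big\{x\in B:x_0=0,\ \lim_{\delta\to0}\delta^{-1/4}\omega(x,\delta)=0\big\},\]
with the matrix norms $\Vert x\Vert_X=\sup_{\delta>0}\delta^{-1/4}\omega(x,\delta)$. These are the norms induced by the map
\[x\longmapsto\big((t-s)^{-1/4}(x_t-U_{t,s}x_s)\big)_{s<t}\]
into an $\ell_\infty$-sum of $C^*$-algebras. Taking $s=0$, we see that $\Vert x\Vert_\infty\le\Vert x\Vert_X$, and it follows in the usual way that $X$ is
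complete. So $X$ is an operator space.

\begin{prop}\label{thm:holder}
If $U_{t,s}$ is almost local whenever $s<t$, then $X$ has a presentation with $\Vert J\Vert_\cb\le12$ and $\Vert Q\Vert_\cb\le5$. Each algebra of this presentation
is one of the $B_s$, and the restriction of $Q$ to it has the form $LU_{t,s}$, for some $t>s$ and some completely bounded map $L:B_t\to X$.
\end{prop}
\begin{proof}
Let $\theta(u)=\max\{0,1-\vert u-2\vert\}$. This function vanishes outside $\left]1,3\right[$ and satisfies:
\begin{equation}\label{eq:theta}
\sum_{k\in\mathbb Z}\theta(u-k)=1,\qquad\sum_{k\in\mathbb Z}\vert\theta(u-k)-\theta(v-k)\vert\le2\min\{1,\vert u-v\vert\}.
\end{equation}
For $n\ge1$, set $h_n=256^{-n}$ and $I_n=\{1,\ldots,256^n-2\}$. Given $k\in I_n$ and $z\in B_{(k+1)h_n}$, define $L_{n,k}z\in B$ by:
\begin{equation}\label{eq:defL}
(L_{n,k}z)_t=\theta(t/h_n-k)\,U_{t,(k+1)h_n}z,
\end{equation}
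the value being zero when the coefficient is zero, in particular for $t\le(k+1)h_n$. For $s\le t$, the difference
$(L_{n,k}z)_t-U_{t,s}(L_{n,k}z)_s$ is given by the same formula, with coefficient $\theta(t/h_n-k)-\theta(s/h_n-k)$. So, by \eqref{eq:theta}, we have for
matrices $z_k$ of any fixed size:
\begin{equation}\label{eq:bernstein}
\omega\Big(\sum_{k\in I_n}L_{n,k}z_k,\delta\Big)\le2\min\{1,\delta/h_n\}\max_k\Vert z_k\Vert.
\end{equation}
In particular, $L_{n,k}$ is a completely bounded map into $X$.

Let $A_n=\bigoplus_{k\in I_n}B_{kh_n}$ and define $r_n:B\to A_n$ and $L_n:A_n\to X$ by:
\[r_nx=(x_{kh_n})_{k\in I_n},\qquad L_ny=\sum_{k\in I_n}L_{n,k}U_{(k+1)h_n,kh_n}y_k.\]
We claim that, for $x\in M_d(B)$ with $x_0=0$:
\begin{equation}\label{eq:jackson}
\Vert x-L_nr_nx\Vert_\infty\le\omega(x,3h_n).
\end{equation}
Indeed, by \eqref{eq:theta}, $x_t-(L_nr_nx)_t$ is a convex combination, indexed by the integers $k$ with $1<t/h_n-k<3$, of the terms
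$x_t-U_{t,kh_n}x_{kh_n}$ (if $k\ge1$) and $x_t=x_t-U_{t,0}x_0$ (if $k\le0$, in which case $t<3h_n$).

For a finitely supported $y=(y_n)_n$ in $\big(\bigoplus_nA_n\big)_{c_0}$, or a matrix of such elements, set $Qy=\sum_n4^{-n}L_ny_n$.
Writing $\rho=\delta^{1/4}$, we obtain from \eqref{eq:bernstein}:
\[\frac{\omega(Qy,\delta)}{\rho}\le2\Vert y\Vert\sum_{n\ge1}\min\big\{(4^n\rho)^{-1},(4^n\rho)^3\big\}\le2\Big(\frac43+\frac{64}{63}\Big)\Vert y\Vert\le5\Vert y\Vert.\]
Hence $Q$ extends to a map $\big(\bigoplus_nA_n\big)_{c_0}\to X$ with $\Vert Q\Vert_\cb\le5$.

Now let $x\in M_d(X)$. Define $x^1=x$ and $x^{n+1}=x^n-L_nr_nx^n$, so that:
\begin{equation}\label{eq:telescope}
x^n=x-\sum_{i<n}L_ir_ix^i.
\end{equation}
Set $a_n=4^n\Vert x^n\Vert_\infty$ and $b_n=4^{n+1}\omega(x,3h_n)$. Then $a_1\le4\Vert x\Vert_X$, $b_n\le6\Vert x\Vert_X$ and $b_n\to0$.
By \eqref{eq:jackson}, \eqref{eq:telescope} and \eqref{eq:bernstein}:
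\[a_{n+1}\le4^{n+1}\omega(x^n,3h_n)\le b_n+24\sum_{i<n}64^{i-n}a_i.\]
As $\frac{24}{63}<\frac12$, induction gives $a_n\le12\Vert x\Vert_X$ for all $n$. The same inequality then gives $\limsup_na_n\le\frac12\limsup_na_n$, so $a_n\to0$.
Thus $Jx=(4^nr_nx^n)_n$ defines a linear map $X\to\big(\bigoplus_nA_n\big)_{c_0}$ with $\Vert J\Vert_\cb\le12$, and \eqref{eq:telescope} shows that $QJx=x$.

It remains to regard each $B_{kh_n}$ as a separate summand. On it, $Q$ equals $4^{-n}L_{n,k}U_{(k+1)h_n,kh_n}$, which is almost local.
\end{proof}

\end{section}

\begin{section}{Main result}\label{sec:main}

An {\em exhaustion\/} is a sequence $\bS=(S_c)_{c\ge1}$ of subsets of $\N$ with $S_c\subset S_{c+1}$ and $\bigcup_cS_c=\N$. We denote by $\mathcal I(\bS)$
the family of the sets that are contained in some $S_c$. These families are exactly the countably generated ideals of subsets of $\N$ containing the
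finite sets, the improper ideal included.

\begin{teo}\label{thm:main}
There are an operator space $\mathfrak X$ with the CSCP and, for each exhaustion $\bS$, a completely contractively complemented subspace
$X(\bS)$ of $\mathfrak X$, such that:
\begin{itemize}
\item[(i)] $X(\bS)$ has the CSCP and, as a Banach space, it is isomorphic to $\KK_0$;
\item[(ii)] $X(\bS)$ embeds into $X(\bT)$ if and only if $\mathcal I(\bS)\subset\mathcal I(\bT)$;
\item[(iii)] $X(\bS)$ is completely isomorphic to $X(\bT)$ if and only if $\mathcal I(\bS)=\mathcal I(\bT)$.
\end{itemize}
\end{teo}

The building blocks are supplied by the next theorem, whose proof is postponed to Subsection~\ref{sub:construction}.

\begin{teo}\label{thm:key}
There are an operator space $X_\N$ and subspaces $X_S\subset X_\N$, for $S\subset\N$, with the following properties.
\begin{itemize}
\item[(a)] Each $X_S$ has a presentation with $\Vert J\Vert_\cb\le12$ and $\Vert Q\Vert_\cb\le5$.
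\item[(b)] If $S\subset T$, then $X_S$ is a completely contractively complemented subspace of $X_T$. The union of the spaces $X_F$, with
$F\subset S$ finite, is dense in $X_S$.
\item[(c)] Let $T_1\subset T_2\subset\cdots\subset\N$ and let $Y$ be a countable $c_0$-sum, each summand of which is either a full matrix algebra or one of the
spaces $X_{T_d}$. If $X_S$ embeds into $Y$, then $S\setminus T_d$ is finite for some $d$.
\end{itemize}
\end{teo}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Define:
\[X(\bS)=c_0\bigg(\KK_0\oplus_\infty\Big(\bigoplus_{c\ge1}X_{S_c}\Big)_{c_0}\bigg),\]
and let $\mathfrak X$ be the space corresponding to the constant exhaustion $S_c=\N$. By (b), $X(\bS)$ is completely contractively complemented in $\mathfrak X$.
Clearly, $X(\bS)$ is completely isometric to $c_0\big(X(\bS)\big)$.

By (a), $X(\bS)$ has a presentation. Proposition~\ref{thm:criterion} shows that it has the CSCP and that it is isomorphic, as a Banach space, to a complemented subspace of $\KK_0$.
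It also contains $\KK_0$ as a complemented subspace, so the decomposition method gives (i).

Assume that $\mathcal I(\bS)\subset\mathcal I(\bT)$ and choose $d(1)<d(2)<\cdots$ with $S_c\subset T_{d(c)}$. By (b), $X(\bS)$ is completely isometric to a completely
complemented subspace of $X(\bT)$. If the two ideals are equal, the same holds with $\bS$ and $\bT$ interchanged, and the decomposition method
shows that the spaces are completely isomorphic.

Conversely, assume that $X(\bS)$ embeds into $X(\bT)$. Given $c$, the space $X_{S_c}$ embeds into $X(\bT)$, so, by (c), $S_c\setminus T_d$ is finite for some $d$.
As the sets $T_d$ increase to $\N$, we have $S_c\subset T_d$ for $d$ large enough. Hence $\mathcal I(\bS)\subset\mathcal I(\bT)$, which completes the proof of (ii) and (iii).
\end{proof}

We now draw the consequences for the classification problem.

\begin{cor}\label{thm:continuum}
There are continuum many operator spaces with the CSCP, all isomorphic to $\KK_0$ as Banach spaces, none of which embeds into another.
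\end{cor}
\begin{proof}
Take a family of continuum many infinite subsets of $\N$ with pairwise finite intersections and, for each member $S$ of the family, use the exhaustion $S_c=S\cup\{1,\ldots,c\}$.
\end{proof}

The set of closed subspaces of $\mathfrak X$ carries the Effros Borel structure, generated by the sets $\{Y:Y\cap O\ne\emptyset\}$, with $O\subset\mathfrak X$ open.
For $a,b\in\N^\N$, write $a\sim b$ if $\sup_n\vert a_n-b_n\vert<+\infty$. Rosendal \cite{Rosendal} proved that each $K_\sigma$ equivalence relation on a Polish space is Borel reducible to $\sim$.
This applies to the relation $E_1$ of eventual equality on $(2^\N)^\N$. By a theorem of Kechris and Louveau \cite{KL}, $E_1$ is not Borel reducible to the orbit equivalence relation of any Borel action
of a Polish group on a standard Borel space.

\begin{cor}\label{thm:borel}
There is a Borel map $a\mapsto X^a$, from $\N^\N$ to the closed subspaces of $\mathfrak X$, such that each $X^a$ has the CSCP, and such that $X^a$ is completely isomorphic to $X^b$ if and only if $a\sim b$.
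Consequently, complete isomorphism of spaces with the CSCP is not Borel reducible to the orbit equivalence relation of a Borel action of a Polish group.
\end{cor}
\begin{proof}
Identify $\N$ with $\N\times\N$ and consider the exhaustion $\bS^a$ given by $S^a_c=\{(n,i):i\le a_n+c\}$. Then $\mathcal I(\bS^a)\subset\mathcal I(\bS^b)$ if and only if $\sup_n(a_n-b_n)<+\infty$.
So, by Theorem~\ref{thm:main}, the spaces $X^a=X(\bS^a)$ have the required isomorphism types. If $X^a$ meets an open set $O$, then, by (b) of Theorem~\ref{thm:key}, it does so at a vector with finitely many nonzero
coordinates, each lying in $\KK_0$ or in some $X_F$, with $F$ a finite subset of the relevant set $S^a_c$. This vector belongs to $X^b$ for all $b$ near $a$. Hence $\{a:X^a\cap O\ne\emptyset\}$ is open, and the map is Borel.
\end{proof}

\subsection{Construction of the spaces $X_S$ and proof of Theorem~\ref{thm:key}}\label{sub:construction}
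The normalized trace of any matrix algebra is denoted by $\tau$, and $M_d^0$ stands for its kernel in $M_d$. The first lemma is a form of the metric uncertainty relations of
\cite{FHS} (see also \cite{HLSW}); we recall the short argument. What matters is that $b$ does not depend on $d$.

\begin{lem}\label{thm:random}
For each $\varepsilon\in\left]0,1\right]$ there is $b=b(\varepsilon)\in\N$ with the following property. For each $d$, there are $N$ and unital $*$-homomorphisms $\iota_1,\ldots,\iota_b:M_d\to M_N$ whose average
$\Phi$ satisfies $\Vert\Phi-\tau(\cdot)1\Vert\le\varepsilon$.
\end{lem}
\begin{proof}
Let $\eta=\varepsilon/8$, fix an integer $m\ge d/\eta^2$ and set $N=dm$. For a unit vector $\xi\in\C^d\otimes\C^m$, let $\rho(\xi)\in M_d$ be the partial trace of the projection onto $\xi$, and let $f(\xi)$ be the
trace norm of $\rho(\xi)-\frac1d1$. The function $f$ is $2$-Lipschitz. For uniformly distributed $\xi$, we have $\mathbb E\operatorname{tr}\rho(\xi)^2=\frac{d+m}{dm+1}\le\frac1d+\frac1m$, whence
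$\mathbb Ef\le\sqrt{d/m}\le\eta$ by the Cauchy--Schwarz inequality. By L\'evy's concentration inequality, $f-\mathbb Ef$ is subgaussian, with variance parameter at most a universal constant times $1/N$.

Let $u_1,\ldots,u_b$ be independent Haar unitaries in $M_N$ and set $F(\xi)=\frac1b\sum_if(u_i\xi)$. For fixed $\xi$, the vectors $u_i\xi$ are independent and uniform, so:
\[\mathbb P\big(F(\xi)>2\eta\big)\le\exp(-c\,bN\eta^2),\]
with $c>0$ universal. The sphere has an $\eta$-net with at most $(3/\eta)^{2N}$ points. Choose $b$ with $c\,b\eta^2>2\log(3/\eta)$. Then, for some choice of the $u_i$, we have $F\le2\eta$ on the net and
$F\le4\eta$ on the whole sphere. With $\iota_i(a)=u_i^*(a\otimes1)u_i$, this gives $\vert\langle\Phi(a)\xi,\xi\rangle-\tau(a)\vert\le4\eta\Vert a\Vert$ for all unit vectors $\xi$.
The norm of a matrix is at most twice its numerical radius, and the lemma follows.
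\end{proof}

Although such averages are close to the trace in norm, they remain far from it at the matrix level $N$.

\begin{lem}\label{thm:witness}
Let $\Phi:M_d\to M_N$ be the average of $q$ unital $*$-homomorphisms, with $2q\le d^2$. Then there are a state $\Omega$ on $M_N\otimes M_N$ and a self-adjoint $y\in M_N\otimes M_d^0$ such that $\Vert y\Vert\le1$ and:
\[\Omega\big((\id\otimes\Phi)y\big)\ge\tfrac12.\]
\end{lem}
\begin{proof}
Let $\Omega$ be the vector state given by $\Omega(a\otimes a')=\tau(a^{\mathrm t}a')$. For each $\iota$ among the given homomorphisms, set:
\[e_\iota=\frac1d\sum_{k,l=1}^d\overline{\iota(e_{kl})}\otimes e_{kl}\in M_N\otimes M_d,\]
where the $e_{kl}$ are the matrix units and the bar denotes entrywise conjugation. This is a projection, $(\tau\otimes\tau)(e_\iota)=d^{-2}$ and:
\[\Omega\big((\id\otimes\iota)e_\iota\big)=\frac1d\sum_{k,l}\tau\big(\iota(e_{kl})^*\iota(e_{kl})\big)=1.\]
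Let $p$ be the supremum of the projections $e_\iota$. Then $(\tau\otimes\tau)(p)\le q/d^2\le\frac12$ and $\Omega\big((\id\otimes\Phi)p\big)=1$. The element $y=p-(\id\otimes\tau)(p)\otimes1$ is a difference of
positive contractions, it belongs to $M_N\otimes M_d^0$, and $\Omega\big((\id\otimes\Phi)y\big)=1-(\tau\otimes\tau)(p)\ge\frac12$.
\end{proof}

We define integers $N_j$ and chains of matrix algebras by recursion on $j\ge1$. Given $N_1,\ldots,N_{j-1}$, set:
\[D_j=\prod_{i<j}N_i,\qquad\ell_j=4^jD_j^4,\qquad b_j=b(1/\ell_j),\qquad d_{j,0}=2b_j^{\ell_j}.\]
Applying Lemma~\ref{thm:random} repeatedly, we obtain integers $d_{j,0}\le d_{j,1}\le\cdots\le d_{j,\ell_j}$ and maps $M_{d_{j,i-1}}\to M_{d_{j,i}}$, for $1\le i\le\ell_j$. Each of them is the average of $b_j$ unital
$*$-homomorphisms and lies within $1/\ell_j$ of $\tau(\cdot)1$. Put $N_j=d_{j,\ell_j}$.

For $t\in[0,1]$, let $B_{j,t}$ be the algebra $M_{d_{j,i}}$ with $i=\lfloor\ell_jt\rfloor$. For $s\le t$, let $\Phi^j_{t,s}:B_{j,s}\to B_{j,t}$ be the corresponding composition of the maps above.
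It is unital, completely positive and trace preserving. If $t-s\ge1/\ell_j$, the composition has at least one factor, so:
\begin{equation}\label{eq:small}
\Vert\Phi^j_{t,s}-\tau(\cdot)1\Vert\le1/\ell_j.
\end{equation}
On the other hand, $\Phi^j_{1,0}$ is the average of $b_j^{\ell_j}$ unital $*$-homomorphisms. Hence Lemma~\ref{thm:witness} applies to it, and provides a state $\Omega_j$ on $M_{N_j}\otimes B_{j,1}$ and a contraction $y_j\in M_{N_j}\otimes B_{j,0}^0$.

For $S\subset\N$, consider the evolution system:
\[B^S_t=\bigotimes_{j\in S}B_{j,t},\qquad U^S_{t,s}=\bigotimes_{j\in S}\Phi^j_{t,s}\]
(with $B^\emptyset_t=\C$), and let $X_S$ be its space of H\"older sections. We denote by $E_m$ the trace-preserving conditional expectation of $B^S_s$ onto the product of the factors with $j\le m$.

\begin{lem}\label{thm:local}
If $m\ge1$ and $t-s\ge1/\ell_{m+1}$, then $\Vert U^S_{t,s}-U^S_{t,s}E_m\Vert\le4^{-m}/N_m$. In particular, $U^S_{t,s}$ is almost local whenever $s<t$.
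\end{lem}
\begin{proof}
Let $j>m$. If $j\notin S$, then $E_j=E_{j-1}$. If $j\in S$, then:
\[U^S_{t,s}(E_j-E_{j-1})=\bigg(\Big(\bigotimes_{i\in S,\,i<j}\Phi^i_{t,s}\Big)\otimes\big(\Phi^j_{t,s}-\tau(\cdot)1\big)\bigg)E_j.\]
The first tensor factor is a complete contraction defined on a matrix algebra of size at most $D_j$. By \eqref{eq:smith} and \eqref{eq:small}, the norm of the whole map is at most $D_j/\ell_j\le4^{-j}/N_m$.
Since $E_j\to\id$ pointwise, the lemma follows by summing over $j>m$.
\end{proof}

The next lemma collects the features of $X_S$ that will be carried over to any space into which it embeds.

\begin{lem}\label{thm:test}
Let $S\subset\N$. There are a $C^*$-algebra $\mathcal D$ containing $M_{N_j}$, for all $j\in S$, a functional $f\in(\mathcal D\otimes X_S)^*$ and complete contractions $H_j:B^0_{j,0}\to X_S$, for $j\in S$, such that:
\[\Vert H_j\Vert\le\frac{2^{-j}}{D_j}\qquad\text{and}\qquad f\big((\id\otimes H_j)y_j\big)\ge\frac12.\]
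\end{lem}
\begin{proof}
For $y\in B^S_0$, set $(Hy)_t=t\,U^S_{t,0}y$. Then:
\[(Hy)_t-U^S_{t,s}(Hy)_s=(t-s)\,U^S_{t,0}y,\]
so $H$ is a complete contraction from $B^S_0$ to $X_S$. Let $H_j$ be its restriction to $B^0_{j,0}$ and let $y\in B^0_{j,0}$ be a contraction. If $t\ge1/\ell_j$, then $\Vert U^S_{t,0}y\Vert\le1/\ell_j$, by \eqref{eq:small}.
If $t<1/\ell_j$, then $(t-s)^{3/4}\le\ell_j^{-3/4}$. Therefore $\Vert H_j\Vert\le\ell_j^{-3/4}\le2^{-j}/D_j$.

Let $\mathcal D=\bigotimes_{j\in S}M_{N_j}$ and let $\Omega$ be the product of the states $\Omega_j$, a state on $\mathcal D\otimes B^S_1$. The evaluation $e:X_S\to B^S_1$, $x\mapsto x_1$, is a complete contraction and $eH=U^S_{1,0}$.
Hence $f=\Omega\circ(\id\otimes e)$ satisfies $f\big((\id\otimes H_j)y_j\big)=\Omega_j\big((\id\otimes\Phi^j_{1,0})y_j\big)\ge\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
Item (a) follows from Lemma~\ref{thm:local} and Proposition~\ref{thm:holder}. For $S\subset T$, the inclusions $B^S_t\to B^T_t$ and the trace-preserving conditional expectations $B^T_t\to B^S_t$ intertwine the two evolution systems.
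Applied coordinatewise, they identify $X_S$ with a completely contractively complemented subspace of $X_T$. The ranges of the maps $L_{n,k}$ of \eqref{eq:defL} span a dense subspace of $X_S$, because $Q$ is onto. Moreover, $L_{n,k}z\in X_F$ whenever $z\in B^F_{(k+1)h_n}$,
and such elements $z$, with $F\subset S$ finite, are dense in $B^S_{(k+1)h_n}$. This proves (b).

To prove (c), let $\Theta:X_S\to Y$ be a complete isomorphism onto its range and suppose that all the sets $S\setminus T_d$ are infinite. Choosing one point in each, in increasing order, we obtain an infinite
set $S'\subset S$ whose intersection with every $T_d$ is finite. Take $\mathcal D$, $f$ and $H_j$ as in Lemma~\ref{thm:test} and set $z_j=(\id\otimes H_j)y_j$. Then $\Vert z_j\Vert\le1$ and $f(z_j)\ge\frac12$. We will reach a contradiction by showing that
$f(z_j)\to0$ along $S'$.

Since $\id_{\mathcal D}\otimes\Theta$ is an isomorphic embedding, the Hahn--Banach theorem gives $g\in(\mathcal D\otimes Y)^*$ with $f=g\circ(\id\otimes\Theta)$. Let $(A_\nu)_\nu$, $J$, $Q$ be the presentation of $Y$ obtained by combining the trivial presentations of its
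matrix summands with those that Proposition~\ref{thm:holder} gives for the other summands. We have $\mathcal D\otimes\big(\bigoplus_\nu A_\nu\big)_{c_0}=\big(\bigoplus_\nu\mathcal D\otimes A_\nu\big)_{c_0}$. Hence the functionals $g_\nu=g\circ(\id\otimes Q_\nu)$ satisfy
$\sum_\nu\Vert g_\nu\Vert<+\infty$, and:
\[f(z_j)=\sum_\nu g_\nu\big((\id\otimes J_\nu\Theta)z_j\big).\]
The $\nu$-th term is bounded by $C\Vert g_\nu\Vert$, where $C=\Vert J\Vert_\cb\Vert\Theta\Vert_\cb$. By dominated convergence, it is enough to check that, for each fixed $\nu$:
\begin{equation}\label{eq:goal}
\lim_{j\in S'}\Vert(\id\otimes Q_\nu v_j)y_j\Vert=0,\qquad\text{where $v_j=J_\nu\Theta H_j$}.
\end{equation}
Observe that $\Vert v_j\Vert_\cb\le C$ and $\Vert v_j\Vert\le C2^{-j}/D_j$.

If $A_\nu$ is one of the matrix summands of $Y$, then \eqref{eq:goal} follows from \eqref{eq:smith}. Otherwise, there are $d$ and $s<t$ such that $A_\nu=B^{T_d}_s$ and $Q_\nu=LU$, where $U=U^{T_d}_{t,s}$ and $L$ is completely bounded.
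For all large $j\in S'$, we have $j\notin T_d$ and $t-s\ge1/\ell_{j+1}$. As $j\notin T_d$, the range of $E_j$ in $B^{T_d}_s$ is a matrix algebra of size at most $D_j$. So \eqref{eq:smith} gives:
\[\Vert(\id\otimes UE_jv_j)y_j\Vert\le\Vert E_jv_j\Vert_\cb\le D_j\Vert v_j\Vert\le C2^{-j}.\]
Recall that $y_j$ is a matrix of size $N_j$. Thus \eqref{eq:smith} and Lemma~\ref{thm:local} give:
\[\big\Vert\big(\id\otimes(U-UE_j)v_j\big)y_j\big\Vert\le N_j\Vert U-UE_j\Vert\,\Vert v_j\Vert_\cb\le C4^{-j}.\]
Adding the two estimates and applying $L$, we obtain \eqref{eq:goal}.
\end{proof}

\begin{rem}\label{thm:notK}
Let us locate the spaces $X(\bS)$ with respect to $\KK_0$ and $\KK$. If all the sets $S_c$ are finite, then the algebras in the presentation of $X(\bS)$ are finite-dimensional, and the decomposition method shows that $X(\bS)$ is completely isomorphic to $\KK_0$.

If $S$ is infinite, then $X_S$ does not embed into $\KK$. Indeed, suppose that $\Theta:X_S\to\KK$ is an embedding, and choose $g\in(\mathcal D\otimes\KK)^*$ and $z_j$ as in the proof above. Let $P_n:\KK\to M_n\subset\KK$ be the compression by the projection $p_n$ onto the first $n$ coordinates.
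Since $(1\otimes p_n)_n$ is an approximate unit of $\mathcal D\otimes\KK$, the functionals $g\circ(\id\otimes P_n)$ converge to $g$ in norm. For fixed $n$, we have $\Vert P_n\Theta H_j\Vert_\cb\to0$, by \eqref{eq:smith}. Hence $f(z_j)\to0$ along $S$, contrary to Lemma~\ref{thm:test}.
\end{rem}

\end{section}

\end{document}
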